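\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rad}{Rad}
\theoremstyle{plain}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qu}[thm]{Question}

\title{Subdivisions of graph sequences and a-T-menability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise measurable a-T-menability of the coarse boundary groupoid of a sequence of bounded degree graphs. It holds uniformly in the ultrafilter if and only if the sequence becomes asymptotically coarsely embeddable into a Hilbert space, in its own length metric, after inserting an arbitrarily small proportion of new vertices into the edges. For Benjamini--Schramm convergent sequences one ultrafilter suffices. Removing vertices cannot replace inserting them, and the proportion cannot be made negligible; this answers two questions of Alekseev and Biz. On the topological side, we show that a-T-menability of the boundary groupoid does not imply fibred coarse embeddability. Nevertheless, every sofic approximation of an a-T-menable group has a negligible subdivision which is fibred coarsely embeddable.
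\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper builds on the work of Alekseev and Finn-Sell \cite{AFS} and of Alekseev and Biz \cite{AB}, who compare the geometry of a sequence $\cX=\{X_i\}$ of finite graphs with approximation properties of its coarse boundary groupoid $\partial G(X)$. This groupoid carries a topology and, for each non-principal ultrafilter $\omega$, an invariant measure $\mu_\omega$. By \cite{Wi} and \cite{AB}, it is topologically a-T-menable exactly when $\cX$ is asymptotically coarsely embeddable into a Hilbert space (\emph{asymptotically embeddable}, for short).

The measured theorem of \cite{AB} is less complete. It asserts that if the groupoid is measurably a-T-menable for all $\omega$, then removing a small proportion of the vertices leaves a sequence which is asymptotically embeddable \emph{for the metric of the original graphs}. It goes in one direction only, and what it produces is a sequence of metric spaces rather than of graphs. Alekseev and Biz ask whether the removed part can be negligible, and whether the remaining graphs can be given their own length metric.

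Our main result is an equivalence, and it holds for the length metric. The idea is to stretch the part of the graph where the geometry is bad instead of removing it. Throughout, a \emph{graph sequence} consists of finite connected graphs of bounded degree with $|X_i|\to\infty$.

\begin{ThmA}[Theorem \ref{main}]\label{A}
For a graph sequence $\cX$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item $\partial G(X)$ is measurably a-T-menable, uniformly in $\omega$;
\item for every $\eps>0$ there are $Z_i\subset X_i$ with $|Z_i|\le\eps|X_i|$ such that $\{X_i\setminus Z_i\}$ is asymptotically embeddable for the restricted metric;
\item for every $\eps>0$ there are subdivisions $X_i'$ of $X_i$ with $|X_i'|\le(1+\eps)|X_i|$ such that $\{X_i'\}$ is asymptotically embeddable for its own length metric.
\end{enumerate}
If $\cX$ is Benjamini--Schramm convergent, they are also equivalent to:
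\begin{enumerate}[$(1)$]
\setcounter{enumi}{3}
\item $\partial G(X)$ is measurably a-T-menable for one ultrafilter $\omega$.
\end{enumerate}
\end{ThmA}

Thus measured a-T-menability is topological a-T-menability up to a small subdivision, an operation which preserves connectedness and the degree bound. The last assertion is an analogue of Schramm's theorem on hyperfinite graph limits \cite{Sch}. Theorem \ref{A} is sharp in three respects.

\begin{ThmA}[Theorem \ref{removal}, Propositions \ref{epszero} and \ref{nonuniform}]\label{B}
There are graph sequences with each of the following properties.
\begin{enumerate}[$(a)$]
\item Conditions $(1)$--$(4)$ hold, but no removal of at most a quarter of the vertices leaves graphs which are asymptotically embeddable for their own length metric.
\item Conditions $(1)$--$(4)$ hold and the sequence is hyperfinite, but no removal of $o(|X_i|)$ vertices makes it asymptotically embeddable, for either metric.
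\item The groupoid is measurably a-T-menable for every $\omega$, but $(2)$ fails.
\end{enumerate}
\end{ThmA}

Parts $(a)$ and $(b)$ answer the two questions of Alekseev and Biz in the negative. The examples also correct two statements of \cite{AB}. By $(c)$, the measured theorem quoted above needs an additional hypothesis, such as uniformity or convergence. (Uniformity plays a similar role for Cayley graphs in \cite{MS}.) By $(b)$, hyperfiniteness does not imply Kaiser's property almost-A \cite{Ka}, contrary to the amenability theorem of \cite{AB}; Elek's distinction between hyperfinite and uniformly hyperfinite measured graphs \cite{El} is a closely related phenomenon. What governs negligible modifications is the reduction of the groupoid to the set $\Omega$ of boundary points lying in the closure of every subset of density one.

\begin{ThmA}[Theorem \ref{negligible}]
A graph sequence has property almost-A if and only if $\partial G(X)|_\Omega$ is topologically amenable. Conditions $(2)$ and $(3)$ of Theorem \ref{A} hold with $o(1)$ in place of $\eps$ if and only if $\partial G(X)|_\Omega$ is topologically a-T-menable.
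\end{ThmA}

Next we turn to the topological side. Finn-Sell \cite{FS} proved that a fibred coarse embedding into a Hilbert space, in the sense of Chen, Wang and Yu \cite{CWY}, makes $\partial G(X)$ a-T-menable. For box spaces the converse holds \cite{CWW,FS}. We show that it fails in general, so the topological theorem of \cite{AB} cannot be strengthened to give a fibred embedding. We know of no earlier example separating the two notions.

\begin{ThmA}[Theorem \ref{notfibred}]
There is an asymptotically embeddable graph sequence whose space of graphs admits no fibred coarse embedding into a Hilbert space.
\end{ThmA}

For sofic approximations, however, subdivision gives the strongest conclusion.

\begin{ThmA}[Theorem \ref{sofic}]
Let $\{X_i\}$ be a sofic approximation of a finitely generated infinite group $\Gamma$. Then $\Gamma$ is a-T-menable if and only if there are subdivisions $X_i'$ with $|X_i'|/|X_i|\to1$ whose space of graphs admits a fibred coarse embedding into a Hilbert space.
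\end{ThmA}

In \cite{AB} this was obtained with an asymptotic embedding of a large subset in the restricted metric. The theorem extends the characterisation of Chen, Wang and Wang \cite{CWW} from box spaces to sofic approximations. It is the a-T-menable counterpart of the theorem of Alekseev and Drigalla \cite{AD} on geometric property (T).

\section{Coarse geometry of graph sequences}

Graphs are simple, and the length metric is $\infty$ between different components. The letter $D\ge2$ denotes a degree bound. By a \emph{space} we mean a finite metric space with distances in $\N\cup\{\infty\}$ whose balls of radius $r$ have at most $D^{r+1}$ points, with $D$ fixed along any sequence. The \emph{space of graphs} of $\cX$ is the coarse disjoint union $X=\bigsqcup X_i$. A \emph{control function} is a non-decreasing function $[0,\infty)\to[0,\infty)$ tending to infinity.

\subsection{Asymptotic coarse embeddability}

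A symmetric kernel $K$ vanishing on the diagonal is \emph{conditionally negative definite} (c.n.d.) if $\sum\lambda_x\lambda_yK(x,y)\le0$ whenever $\sum\lambda_x=0$. Equivalently, $K(x,y)=\|F(x)-F(y)\|^2$ for a map $F$ to a Hilbert space. By Schoenberg's theorem $e^{-tK}$ is then positive semidefinite for $t>0$; see \cite[Chapter 11]{Roe}.

\begin{defi}[\cite{Wi}]
A \emph{$(\rho_1,\rho_2,R)$-kernel} on a space is a symmetric function $K$ on the pairs at distance at most $R$ which vanishes on the diagonal, satisfies $\rho_1(d)\le K\le\rho_2(d)$, and is c.n.d.\ on each subset of diameter at most $R$. A sequence of spaces $Y_i$ is \emph{asymptotically embeddable} if there are control functions $\rho_1,\rho_2$ and numbers $R_i\to\infty$ such that $Y_i$ has a $(\rho_1,\rho_2,R_i)$-kernel.
\end{defi}

Changing finitely many terms does not affect this property. The definition in \cite{AB} only asks that the diagonal values tend to zero. It is equivalent, as one sees by subtracting $\frac12(K(x,x)+K(y,y))$.

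Consider symmetric kernels $\phi_i\colon Y_i\times Y_i\to[0,1]$ equal to $1$ on the diagonal. Call them \emph{asymptotically positive} if, for every $n$ and all choices of $x_1^i,\dots,x_n^i\in Y_i$, every limit point of the matrices $(\phi_i(x_a^i,x_b^i))_{a,b}$ is positive semidefinite. Call them an \emph{$(r,\eta)$-family} if, in addition, there is $S$ such that for all large $i$
\[
\phi_i\ge1-\eta\ \text{ where } d\le r,\qquad \phi_i\le\eta\ \text{ where } d\ge S.
\]
The next two lemmas adapt the gluing technique of Dadarlat and Guentner \cite{DG}, used for asymptotic embeddings in \cite[Section 3]{Wi}.

\begin{lemma}\label{families}
A sequence of spaces is asymptotically embeddable if and only if it has an $(r,\eta)$-family for all $r,\eta>0$.
\end{lemma}

\begin{proof}
Given $(\rho_1,\rho_2,R_i)$-kernels $K_i$, put $\phi_i=e^{-tK_i}$ where $d\le R_i$, and $\phi_i=0$ elsewhere. The two inequalities hold for small $t$ and suitable $S$. Given $n$-tuples, pass to a subsequence along which each mutual distance is a finite constant or tends to infinity. A limit matrix is then block diagonal, and its blocks are positive semidefinite by Schoenberg's theorem.

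Conversely, take $(n,2^{-n})$-families $\phi^n$ with constants $S_n\ge n$, for $n\ge1$. Write $I$ for the identity matrix. Let $R_i\to\infty$ so slowly that, for all $n\le R_i$, the kernel $\phi_i^n$ satisfies its two inequalities and $\phi_i^n+2^{-n}I$ is positive semidefinite on sets of diameter at most $R_i$. This is possible because sets of bounded diameter have bounded cardinality. Then
\[
K_i=\sum_{n\le R_i}\bigl(1+2^{-n}-\phi_i^n-2^{-n}I\bigr)
\]
is c.n.d.\ on these sets, and $\frac12\#\{n:S_n\le d\}\le K_i\le d+2$ where $d\le R_i$.
\end{proof}

\begin{lemma}\label{slabs}
Let $\cX$ be a graph sequence and let $h_i\colon X_i\to\Z$ be $1$-Lipschitz. Give the induced subgraph $X_i[a,b]=h_i^{-1}([a,b])$ its own length metric. If the sequence of disjoint unions $\{\bigsqcup_{a\in\Z}X_i[a,a+w]\}_i$ is asymptotically embeddable for every $w\in\N$, then so is $\cX$.
\end{lemma}

\begin{proof}
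Given $r,\eta$, choose $w$ with $r/(w+1)\le\eta/2$ and an $(r,\eta/2)$-family for the disjoint unions. Let $\phi_{i,a}$ be its restriction to $X_i[a,a+w]$, extended by zero to $X_i\times X_i$, and put $\phi_i=\frac1{w+1}\sum_a\phi_{i,a}$. A vertex lies in exactly $w+1$ of the subgraphs, a geodesic of length at most $r$ lies in at least $w+1-r$ of them, and their metrics dominate that of $X_i$. This gives the normalisation and both inequalities. On an $n$-tuple at most $n(w+1)$ summands are non-zero, which gives asymptotic positivity.
\end{proof}

\subsection{Fibred coarse embeddability}

For a space of graphs, a \emph{fibred coarse embedding} into a Hilbert space $\cH$ \cite{CWY} consists of Hilbert spaces $\cH_x$, points $\sigma(x)\in\cH_x$ and control functions $\rho_1,\rho_2$ with the following property. For every $r$ and all large $i$, each $C\subset X_i$ of diameter less than $r$ has bijective affine isometries $t_C(x)\colon\cH_x\to\cH$, $x\in C$, such that
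\[
\rho_1(d(x,y))\le\|t_C(x)\sigma(x)-t_C(y)\sigma(y)\|\le\rho_2(d(x,y))
\]
and $t_C(x)t_{C'}(x)^{-1}$ does not depend on $x\in C\cap C'$.

A \emph{connection} assigns to each oriented edge an affine isometry $g(x,y)=g(y,x)^{-1}$ of $\cH$. For a walk $\gamma$ let $g(\gamma)$ be the ordered product along $\gamma$.

\begin{lemma}\label{connection}
The space $X$ has a fibred coarse embedding if and only if there are a connection, control functions and $R_i\to\infty$ such that for each walk $\gamma$ in $X_i$ of length $\ell\le R_i$:
\begin{enumerate}[$(i)$]
\item if $\gamma$ is closed, then $g(\gamma)$ is the identity;
\item if $\gamma$ is a geodesic, then $\rho_1(\ell)\le\|g(\gamma)0\|\le\rho_2(\ell)$.
\end{enumerate}
In this case $\cX$ is asymptotically embeddable.
\end{lemma}

\begin{proof}
Given a fibred embedding, use on $X_i$ the maps $t_C$ belonging to a scale $r_i\to\infty$, and identify $(\cH_x,\sigma(x))$ with $(\cH,0)$. Then $g(x,y)=t_C(x)^{-1}t_C(y)$ does not depend on $C$, and products along walks inside one set $C$ telescope. Conversely, put $\sigma=0$ and $t_C(x)=g(\gamma)$, where $\gamma$ is a geodesic from a base point of $C$ to $x$. Both requirements follow from $(i)$ and $(ii)$ once $R_i\ge4r$. Finally, $\|g(\gamma)0\|^2$, for a geodesic $\gamma$ from $x$ to $y$, defines a $(\rho_1^2,\rho_2^2,R_i/3)$-kernel.
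\end{proof}

\subsection{Expanders, chains and homology covers}

Fix connected $6$-regular graphs $H_1,H_2,\dots$ of increasing size, with a uniform spectral gap and girth tending to infinity \cite{LPS}. We need the following form of the usual obstruction.

\begin{lemma}\label{expander}
Fix $D,\rho_1,\rho_2$. If $s$ is large, then no subset $A\subset H_s$ with $|A|\ge|H_s|/2$, equipped with the restricted metric, has an injective $1$-Lipschitz map to a space with a $(\rho_1,\rho_2,|H_s|)$-kernel.
\end{lemma}

\begin{proof}
Let $N=|H_s|$, let $P$ be the lazy random walk operator, and let $J$ be the projection onto the constants. Choose $r$ and $t>0$, independently of $s$, with $0\le P^r-J\le\frac1{16}$ and $e^{-t\rho_2(r)}\ge\frac12$. Given such a map, pull the kernel back to $A$, write $e^{-tK(x,y)}=\langle\xi_x,\xi_y\rangle$, and put $\xi=0$ off $A$. Then $\langle P^r\xi,\xi\rangle\ge\frac12\langle P^r1_A,1_A\rangle\ge N/8$. Hence for every $S$
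\[
N/16\le\langle J\xi,\xi\rangle\le D^{S+1}+Ne^{-t\rho_1(S)},
\]
which fails for suitable $S$ and all large $N$.
\end{proof}

The \emph{chain} of connected graphs $A_1,\dots,A_n$, each with a marked vertex, is obtained by joining consecutive marked vertices by an edge. The blocks $A_c$ are isometrically embedded in it. Suppose they carry c.n.d.\ kernels $K_c$ with common control functions, and let $p_c$ be the nearest point projection onto $A_c$. Then
\begin{equation}\label{chain}
K(x,y)=|a-b|+\sum_cK_c(p_cx,p_cy),\qquad x\in A_a,\ y\in A_b,
\end{equation}
is c.n.d.\ on the chain, with control functions depending only on the given ones.

The next construction is due to Arzhantseva, Guentner and \v{S}pakula \cite{AGS}.

\begin{lemma}\label{covers}
For every $q\ge2$ there are finite connected $(q+1)$-regular graphs $W_k$ of girth at least $g_k\to\infty$ which carry c.n.d.\ kernels with common control functions.
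\end{lemma}

\begin{proof}
Take a finite $(q+1)$-regular graph $(V,E)$ of girth $g_k\ge k$ \cite{ES}. Let $W_k$ be a component of its cover with vertex set $V\times\mathbb F_2^E$ and edges joining $(v,c)$ to $(v',c+e)$ for $e=vv'$. The Hamming distance $K=|c+c'|$ is c.n.d.\ and at most $d$. If $(v,c),(v',c')\in W_k$, the edge set $c+c'$ has boundary $v+v'$ modulo $2$. When it has fewer than $g_k$ edges it is a forest, hence a path from $v$ to $v'$, and this path lifts to one joining the two points. So $K\ge\min(d,g_k)$. A common lower control function is $r\mapsto\min(r,\min\{g_k:\diam W_k\ge r\})$.
\end{proof}

\section{The boundary groupoid and its measures}

\subsection{Definitions and known results}

We recall some facts from \cite{STY}, \cite[Chapter 10]{Roe} and \cite{AFS}. Let $E_R$ be the set of pairs which lie in a common $X_i$ at distance at most $R$. Its closure $\overline{E_R}$ in $\beta X\times\beta X$ is its Stone--\v{C}ech compactification, so bounded functions on $E_R$, such as $d$, extend continuously. The \emph{coarse boundary groupoid} is the \'etale equivalence relation
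\[
\partial G(X)=\bigcup_R\overline{E_R}\cap(\partial\beta X\times\partial\beta X).
\]
Its orbits are connected graphs with length metric $d$. Every finite tuple in an orbit is a limit of tuples of bounded diameter in the graphs $X_i$. The clopen subsets of $\beta X$ are the sets $\overline Y$ with $Y\subset X$. For $\omega\in\partial\beta\N$, the formula $\mu_\omega(\overline Y)=\lim_\omega|Y\cap X_i|/|X_i|$ defines a Radon probability measure concentrated on $\partial\beta X$. Integrating the counting measures of the source fibres gives a Radon measure $\hat\mu_\omega$ on $\partial G(X)$ which is invariant under inversion.

The groupoid, or its reduction to a closed invariant set, is \emph{topologically a-T-menable} if it has a proper continuous function which is c.n.d.\ on every orbit. For $\partial G(X)$ this is equivalent to asymptotic embeddability of $\cX$ \cite{Wi,AB}. The groupoid is \emph{measurably a-T-menable} for $\omega$ if it has a Borel function $\psi$ which is finite and c.n.d.\ on almost every orbit and satisfies $\hat\mu_\omega\{\psi\le L\}<\infty$ for all $L$.

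\begin{defi}\label{uniform}
The groupoid is measurably a-T-menable \emph{uniformly in $\omega$} if there are such functions $\psi_\omega$, $\omega\in\partial\beta\N$, with
\[
\lim_{M\to\infty}\sup_\omega\hat\mu_\omega\{d\le L,\ \psi_\omega>M\}=0,\qquad
\lim_{M\to\infty}\sup_\omega\hat\mu_\omega\{\psi_\omega\le L,\ d>M\}=0
\]
for every $L$.
\end{defi}

Without the suprema, both limits vanish automatically.

A set $Y\subset X$ has \emph{density one} if $|Y\cap X_i|/|X_i|\to1$. Let $\Omega\subset\partial\beta X$ be the intersection of the closures of all such sets. It is invariant, because $\{x:B_R(x)\subset Y\}$ has density one whenever $Y$ does. By compactness, $\Omega\subset\overline Y$ if and only if $Y$ has density one.

\subsection{Lifting and averaging functions on the groupoid}

The first lemma is a version, for compact subsets of the boundary, of the extension and perturbation argument of \cite{AB}.

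\begin{lemma}\label{lift}
Let $C\subset\partial\beta X$ be compact and let $\psi$ be a continuous function on $\overline{E_R}\cap C^2$ which satisfies the conditions of a $(\rho_1,\rho_2,R)$-kernel. Then there is $Y\subset X$ with $C\subset\overline Y$ such that each $Y\cap X_i$ has a $(\rho_1,\rho_2+2,R)$-kernel for the restricted metric.
\end{lemma}

\begin{proof}
By Tietze's theorem, extend $\psi$ to a continuous function $K$ on $\overline{E_R}$. We may take $K$ symmetric and zero on the diagonal, which is clopen. Consider tuples of $n\le D^{R+1}$ distinct points of $\beta X$ with mutual distances at most $R$. Call such a tuple bad if some pair in it has $K\le\rho_1(d)-1$ or $K\ge\rho_2(d)+1$, or if $\sum\lambda_a\lambda_bK(x_a,x_b)\ge1$ for some unit vector $\lambda\in\R^n$ with sum zero. The bad $n$-tuples form a compact set disjoint from $C^n$. Since $C$ is the intersection of its clopen neighbourhoods, one of them, $\overline Y$, contains no bad tuple. On $Y$ the kernel $K+1-I$ has the required properties.
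\end{proof}

Recall that $\cX$ is \emph{Benjamini--Schramm convergent} if for every $R$ the distribution of the rooted $R$-ball about a uniformly random vertex converges.

\begin{lemma}\label{local}
If $\cX$ is Benjamini--Schramm convergent and $\partial G(X)$ is measurably a-T-menable for one $\omega$, then it is so uniformly in $\omega$.
\end{lemma}

\begin{proof}
Let $\tau(y,z)$ be the isomorphism class of the orbit graph with the two roots $y,z$. By convergence, the $\sigma$-finite measure $\tau_*\hat\mu_\omega$ does not depend on $\omega$. It therefore suffices to find, for the given $\omega$, a function witnessing a-T-menability which is a Borel function of $\tau$.

Start with any witness $\psi$. Put $\phi=e^{-t\psi}$ and let $\bar\phi$ be its conditional expectation given $\tau$. We may take $\bar\phi$ symmetric, $[0,1]$-valued and equal to $1$ on the diagonal. We claim that it is positive semidefinite on almost every orbit. Fix $R$, write $\phi_x,\bar\phi_x$ for the matrices obtained by restriction to $B_R(x)$, and let $Q_x$ be the spectral projection of $\bar\phi_x$ for $(-\infty,0)$. The function $Q(y,z)=\sum_xQ_x(y,z)$ is a bounded Borel function of $\tau(y,z)$ supported on $\{d\le2R\}$. By invariance of the measure,
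\[
\int\tr(Q_x\bar\phi_x)\,d\mu_\omega=\int Q\bar\phi\,d\hat\mu_\omega=\int Q\phi\,d\hat\mu_\omega=\int\tr(Q_x\phi_x)\,d\mu_\omega\ge0.
\]
The first integrand is the sum of the negative eigenvalues of $\bar\phi_x$, so the claim follows. Moreover, $\phi\le\frac14+1_{\{\phi>1/4\}}$ and Markov's inequality give
\[
\hat\mu_\omega\{\bar\phi>\tfrac12\}\le4\hat\mu_\omega\{\phi>\tfrac14\}<\infty.
\]
Choose $t_n>0$ so that $\phi_n=e^{-t_n\psi}$ satisfies $\int_{d\le n}(1-\phi_n)\,d\hat\mu_\omega\le2^{-n}$. Then $\bar\psi=\sum_{n\ge1}(1-\bar\phi_n)$ is finite and c.n.d.\ on almost every orbit. The set $\{\bar\psi\le L\}$ lies in $\bigcup_{n\le2L+1}\{\bar\phi_n>\frac12\}$, which has finite measure.
\end{proof}

\section{From the boundary groupoid to the geometry of the graphs}

We first prove the characterisation and its version for negligible modifications. We then show that vertex removal cannot replace subdivision, and finally we separate asymptotic from fibred embeddings.

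\subsection{Measurable a-T-menability}

\subsubsection{Subdivision along a height function}

Let $h\colon X\to\{0,1,2,\dots\}$ be $1$-Lipschitz on each $X_i$. Define $X_i^h$ by replacing every edge $uv$ with a path of length $1+\min(h(u),h(v))$, and write $d'$ for its length metric. An edge at $u$ has length $h(u)$ or $h(u)+1$, and
\begin{equation}\label{count}
|X_i^h|-|X_i|\le D\sum_{u\in X_i}h(u).
\end{equation}
Let $p\colon X_i^h\to X_i$ fix the old vertices and send each new vertex to a nearest endpoint of its edge. This map is $1$-Lipschitz, and we put $h(x)=h(px)$. If $d(px,py)=r$, then $x$ and $y$ are joined through $r$ edges and two half edges, where all edges involved have length at most $h(x)+r+1$. Hence
\begin{equation}\label{compare}
d'(x,y)\le\bigl(h(x)+d(px,py)+1\bigr)^2.
\end{equation}
Define $\Phi\colon X_i^h\to\ell^2(X_i)$ by $\Phi(u)=h(u)\delta_u$ on old vertices and by linear interpolation along the edges.

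\begin{lemma}\label{Phi}
We have $\frac14\min\bigl(d'(x,y),h(x)-1\bigr)\le\|\Phi(x)-\Phi(y)\|\le\sqrt2\,d'(x,y)$.
\end{lemma}

\begin{proof}
Along an edge two coordinates change, each with speed at most $1$. This gives the upper bound. For the lower bound let $u=px$, and assume $h(u)\ge2$. Along every edge at $u$ both speeds are then at least $\frac12$. If $y$ lies on no edge at $u$, the $u$-coordinates differ by at least $h(u)/2$. If $x,y$ lie on a common edge at $u$, they differ by at least $d'(x,y)/2$. Otherwise $x$ and $y$ lie on different edges $uv$ and $uv'$, at $a$ and $b$ steps from $u$. Then the $v$-coordinates differ by at least $a/2$, the $v'$-coordinates by at least $b/2$, and $a+b\ge d'(x,y)$.
\end{proof}

The point of the next proposition is that the control functions of the sublevel sets may deteriorate arbitrarily fast.

\begin{prop}\label{subdivide}
Suppose that for every $w$ the sets $\{u\in X_i:h(u)\le w\}$, with the restricted metric, form an asymptotically embeddable sequence. Then $\{X_i^h\}$ is asymptotically embeddable.
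\end{prop}

\begin{proof}
Given $r$ and $0<\eta<1$, choose $t>0$ with $e^{-2tr^2}\ge1-\eta/3$. Then choose $w>r$ with $e^{-t(w-1)^2/16}\le\eta$ and $\cos(\pi r/2w)\ge1-\eta/3$. Let $(\phi_i)$ be an $(r,\eta/3)$-family on the sets $\{h\le2w\}$, with constant $S$. Let $\theta_x$ be $0$ if $h(x)\le w$, be $\pi/2$ if $h(x)\ge2w$, and be affine in $h(x)$ in between. Put
\[
\phi_i'(x,y)=e^{-t\|\Phi(x)-\Phi(y)\|^2}\bigl(\cos\theta_x\cos\theta_y\,\phi_i(px,py)+\sin\theta_x\sin\theta_y\bigr),
\]
where the first summand is zero if one of the cosines is. These kernels take values in $[0,1]$ and equal $1$ on the diagonal. They are asymptotically positive by the Schur product theorem.

If $d'(x,y)\le r$, the exponential is at least $1-\eta/3$ and the bracket is at least $\cos(\theta_x-\theta_y)-\eta/3$, so $\phi_i'\ge1-\eta$. Now let $d'(x,y)\ge(w+S+1)^2$. If $h(x)\ge w$ or $h(y)\ge w$, the exponential is at most $\eta$ by Lemma \ref{Phi}. Otherwise the bracket is $\phi_i(px,py)$, and $d(px,py)\ge S$ by \eqref{compare}. Thus $(\phi_i')$ is an $(r,\eta)$-family, and Lemma \ref{families} applies.
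\end{proof}

\subsubsection{The characterisation}

\begin{thm}\label{main}
Conditions $(1)$, $(2)$ and $(3)$ of Theorem \ref{A} are equivalent for every graph sequence. For a Benjamini--Schramm convergent sequence they are equivalent to $(4)$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Fix $\eps>0$. Choose a control function $\rho_2$ and integers $0<S_1<S_2<\cdots$ such that for all $\omega$ and $n\ge1$ both sets
\[
\{d=n,\ \psi_\omega>\rho_2(n)\},\qquad\{d>S_n,\ \psi_\omega\le n\}
\]
have $\hat\mu_\omega$-measure less than $2^{-n-2}\eps$. Put $\rho_1(r)=\#\{n:S_n<r\}$. Then $\rho_1(d)\le\psi_\omega\le\rho_2(d)$ outside a set of measure less than $\eps/2$.

Fix $R$ and $\omega$. By Lusin's theorem there is an open subset $U$ of $\overline{E_R}\cap\partial G(X)$ of measure less than $\eps$ such that, on its complement, $\psi_\omega$ is continuous and satisfies these bounds. We may assume that $U$ also covers the null set of orbits on which $\psi_\omega$ is not c.n.d. Let $C$ be the complement in $\partial\beta X$ of the set of sources of elements of $U$. It is compact and $\mu_\omega(C)>1-\eps$.

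Let $I_R$ be the set of $i$ for which some subset of $X_i$ of size at least $(1-\eps)|X_i|$ has a $(\rho_1,\rho_2+2,R)$-kernel. Lemma \ref{lift}, applied to $C$, shows $I_R\in\omega$. As $I_R$ does not depend on $\omega$, it is cofinite. Taking for $R_i$ the largest $R\le i$ with $i\in I_R$ proves $(2)$.

$(2)\Rightarrow(3)$. For $n\ge1$ take sets $Z_i^n$ as in $(2)$, of proportion at most $\eps2^{-n}/(nD^{n+1})$. For fixed $i$ they are empty when $n$ is large. On $X_i$ put
\[
h(u)=\max_n\,\bigl(n-d(u,Z_i^n)\bigr)_+ .
\]
This function is $1$-Lipschitz and $\{h\le w\}$ avoids $Z_i^{w+1}$, so Proposition \ref{subdivide} applies. Moreover $\sum_uh(u)\le\sum_nnD^n|Z_i^n|\le\eps|X_i|/D$, so \eqref{count} gives the bound on the size.

$(3)\Rightarrow(1)$. A subdivision as in $(3)$ alters at most $\eps|X_i|$ edges. Given $n$, we can therefore choose it so that at most $2^{-n}|X_i|$ pairs of old vertices with $d\le n$ change their distance. Take an $(n,2^{-n})$-family on it, with constant $S_n$, and restrict it to the old vertices. It extends to a continuous function $\phi_n$ on $\partial G(X)$ which is positive semidefinite on every orbit. Subdivision does not decrease distances, so $\phi_n\le\frac12$ where $d\ge S_n$. For $n\ge R$ and every $\omega$,
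\[
\int_{d\le R}(1-\phi_n)\,d\hat\mu_\omega\le2^{-n}(D^{R+1}+1).
\]
Hence the integral of $\psi=\sum_n(1-\phi_n)$ over $\{d\le R\}$ is bounded independently of $\omega$. Also $\psi\ge\frac12\#\{n:S_n\le d\}$ everywhere. So Definition \ref{uniform} is satisfied with $\psi_\omega=\psi$ for all $\omega$.

Finally, $(1)$ implies $(4)$, and Lemma \ref{local} gives the converse for convergent sequences.
\end{proof}

\begin{prop}\label{nonuniform}
There is a graph sequence whose boundary groupoid is measurably a-T-menable for every $\omega$, and for which $(2)$ fails with $\eps=\frac12$.
\end{prop}

\begin{proof}
Let $s(i)$ take every positive integer value infinitely often, and let $X_i$ be a chain of $i$ copies of $H_{s(i)}$. If $s$ is constant on a set in $\omega$, the distance between block indices gives a suitable function $\psi$. Otherwise the girth of $X_i$ tends to infinity along $\omega$. Then almost every orbit is a tree and $\psi=d$ works.

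If $|Z_i|\le|X_i|/2$, some block of $X_i$ keeps at least half of its vertices. An asymptotic embedding of $\{X_i\setminus Z_i\}$ would contradict Lemma \ref{expander}: take $s$ large, and then $i$ with $s(i)=s$ and $R_i\ge|H_s|$.
\end{proof}

\subsection{Negligible modifications}

A family of graphs has \emph{property A} if for every $\eta>0$ there are $S$ and probability vectors $\xi_x$ supported in $B_S(x)$ with $\|\xi_x-\xi_y\|_1<\eta$ for adjacent $x,y$. The sequence $\cX$ has \emph{property almost-A} \cite{Ka} if the subgraphs induced on some set of density one have property A. Topological amenability of $\partial G(X)|_\Omega$ is the same condition on its orbit graphs, with $\xi_x(z)$ required to be continuous on the groupoid.

\begin{thm}\label{negligible}
A graph sequence has property almost-A if and only if $\partial G(X)|_\Omega$ is topologically amenable. Furthermore, the following are equivalent:
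\begin{enumerate}[$(i)$]
\item $\partial G(X)|_\Omega$ is topologically a-T-menable;
\item there are $Z_i$ with $|Z_i|/|X_i|\to0$ such that $\{X_i\setminus Z_i\}$ is asymptotically embeddable for the restricted metric;
\item there is an asymptotically embeddable sequence of subdivisions $X_i'$ with $|X_i'|/|X_i|\to1$.
\end{enumerate}
\end{thm}

\begin{proof}
Vectors $\xi_x$ on a set of density one extend continuously to $\Omega$, so almost-A implies amenability. Conversely, take vectors on $\Omega$ for $\eta=1/n$, with support radius $S$. Extend them to a non-negative continuous function on $\overline{E_S}$. On some clopen neighbourhood $\overline{Y^n}$ of $\Omega$ they can be normalised and still satisfy the strict inequality. If $n_i\to\infty$ slowly, the sets $Y_i=X_i\cap\bigcap_{n\le n_i}Y^n$ have density one.

To pass to the metric of the induced graph $Y_i$ we use the device of \cite[Theorem 4.4]{Ka}. For each $z\in X_i$ choose a vertex in every component of the graph induced on $Y_i\cap B_S(z)$. Move the mass $\xi_x(z)$ to the vertex chosen in the component of $x$. This does not increase $\|\xi_x-\xi_y\|_1$ for adjacent $x,y\in Y_i$, and the new supports have radius at most $D^{S+1}$ in $Y_i$. For the finitely many $i$ with $n_i<n$ use uniform measures on components.

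$(i)\Rightarrow(ii)$. A proper continuous c.n.d.\ function lies between two control functions of $d$. Lemma \ref{lift} with $C=\Omega$ gives, for each $R$, a set of density one with $(\rho_1,\rho_2+2,R)$-kernels. Let $R=R_i$ tend to infinity slowly.

$(ii)\Rightarrow(iii)$. Choose integers $m_i\to\infty$ with $m_iD^{m_i}|Z_i|=o(|X_i|)$ and put $h=(m_i-d(\cdot,Z_i))_+$ on $X_i$. Each sublevel set avoids $Z_i$ for large $i$. Apply Proposition \ref{subdivide} and \eqref{count}.

$(iii)\Rightarrow(i)$. For each $R$, the old vertices at distance greater than $R$ from all altered edges have density one. On pairs in $E_R$ with such an endpoint the two metrics agree, so for large $i$ the kernels of $X_i'$ lie between $\rho_1(d)$ and $\rho_2(d)$ there. They extend to a proper continuous function on $\partial G(X)|_\Omega$ which is c.n.d.\ on every orbit.
\end{proof}

\begin{prop}\label{epszero}
There is a hyperfinite graph sequence satisfying $(1)$--$(4)$ such that $\{X_i\setminus Z_i\}$ is not asymptotically embeddable, for either metric, whenever $|Z_i|/|X_i|\to0$ along some subsequence. In particular it does not have property almost-A.
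\end{prop}

\begin{proof}
For large $i$ let $X_i$ be a chain containing $\lfloor2^{-s}i/|H_s|\rfloor$ copies of $H_s$ for each $s\ge1$, in order of increasing $s$. Then $|X_i|/i\to1$, and the copies of $H_s$ make up a proportion tending to $2^{-s}$. Removing the blocks with $s>s_0$ removes a proportion tending to $2^{-s_0}$ and leaves a chain of blocks of bounded size. This gives $(2)$ by \eqref{chain}. Cutting every $M$th joining edge as well leaves components of bounded size at an arbitrarily small total cost, which is hyperfiniteness.

On the other hand, for every $s$ and infinitely many $i$ the set $Z_i$ misses a whole copy of $H_s$, so Lemma \ref{expander} applies. The last statement follows because property A gives c.n.d.\ kernels with common control functions on all components \cite[Chapter 11]{Roe}.
\end{proof}

\subsection{Removing vertices does not suffice}

We shall plant small expanders at random in the graphs of Lemma \ref{covers}. Each large one must lose a vertex, and this disconnects the graph locally. A sampling estimate shows that a positive definite kernel cannot detect these random cuts without also being small at places where nothing was cut.

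\subsubsection{A sampling lemma}

Put $q=2^{20}$. Let $W$ be a $(q+1)$-regular graph with $N$ vertices and girth at least $g$. Let $\mathcal K$ be the closed convex hull of the kernels $f(x)f(y)$ with $f\colon W\to[-1,1]$. Paths are ordered and have no repeated vertices. For a path $\gamma$, a vertex $v\in\gamma$ and $n\ge1$ with $2n+2<g$, let $\Pi_n(\gamma,v)$ be the set of paths of length $2n+2$ with midpoint $v$ whose two edges at $v$ do not belong to $\gamma$. For $\phi\in\mathcal K$ put
\[
F_n(\phi,\gamma)=\min_{v\in\gamma}\ \frac1{|\Pi_n(\gamma,v)|}\sum_{\beta\in\Pi_n(\gamma,v)}\phi(\beta_-,\beta_+),
\]
where $\beta_\pm$ are the endpoints of $\beta$. The following proof uses the standard method of Rademacher averages, as in \cite{BM}.

\begin{lemma}\label{sampling}
Let $\mathcal C$ be a family of disjoint paths with $m$ vertices each, and let $0<\delta<1$. There is $\mathcal S\subset\mathcal C$ with $|\mathcal S|\le3\delta|\mathcal C|$ such that for all $\phi\in\mathcal K$ and all $n$ as above
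\[
\delta\sum_{\gamma\in\mathcal C}F_n(\phi,\gamma)\le\sum_{\gamma\in\mathcal S}F_n(\phi,\gamma)+8m2^{-9n}N.
\]
\end{lemma}

\begin{proof}
For bounded $T\subset\R^{\mathcal C}$ let $\Rad T=\E\sup_{a\in T}\sum_\gamma\epsilon_\gamma a_\gamma$, with independent uniform signs $\epsilon_\gamma$. This quantity is additive under sums of sets and unchanged by passing to the closed convex hull. By the contraction principle \cite[Lemma 26.9]{SB}, applying a $1$-Lipschitz function in each coordinate does not increase it. Let $T,T'\subset[-1,1]^{\mathcal C}$. The identities $4ab=(a+b)^2-(a-b)^2$ and $2\min(a,b)=a+b-|a-b|$ give, for the coordinatewise operations,
\[
\Rad(TT')\le2(\Rad T+\Rad T'),\qquad\Rad\min(T,T')\le\Rad T+\Rad T'.
\]

Number the vertices of each $\gamma$, and number the ordered pairs of distinct edges outside $\gamma$ at each of them. Fix a vertex number and a pair number. The average of $f(\beta_-)f(\beta_+)$ over the corresponding paths $\beta$ is $\langle u_\gamma,f\rangle\langle u_\gamma',f\rangle$, where $u_\gamma,u_\gamma'$ are uniform probability vectors on $q^n$ vertices. By Cauchy--Schwarz,
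\[
\E\sup_f\sum_\gamma\epsilon_\gamma\langle u_\gamma,f\rangle=\E\Bigl\|\sum_\gamma\epsilon_\gamma u_\gamma\Bigr\|_1\le\sqrt{N|\mathcal C|q^{-n}}\le2^{-10n}N,
\]
and likewise for $u'_\gamma$. Now take products, average over the pair numbers, pass to the closed convex hull, and take the minimum over the $m$ vertex numbers. This shows that $T_n=\{(F_n(\phi,\gamma))_\gamma:\phi\in\mathcal K\}$ satisfies $\Rad T_n\le4m2^{-10n}N$.

Let $\mathcal S$ contain each $\gamma$ independently with probability $\delta$. Write $b_\gamma$ for the indicators and $b_\gamma'$ for independent copies. The variable $M_n=\sup_{a\in T_n}\sum(\delta-b_\gamma)a_\gamma$ is non-negative since $0\in T_n$. By Jensen's inequality, symmetry and contraction,
\[
\E M_n\le\E\sup_{a\in T_n}\sum(b_\gamma'-b_\gamma)a_\gamma=\E\sup_{a\in T_n}\sum\epsilon_\gamma|b_\gamma'-b_\gamma|a_\gamma\le\Rad T_n.
\]
So $M_n>8m2^{-9n}N$ has probability at most $2^{-n-1}$, while $|\mathcal S|>3\delta|\mathcal C|$ has probability at most $\frac13$. These probabilities sum to less than $1$.
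\end{proof}

\subsubsection{The example}

\begin{thm}\label{removal}
There is a graph sequence satisfying $(1)$--$(4)$ with the following property. If $|Z_i|\le|X_i|/4$ for all large $i$, then the subgraphs induced on $X_i\setminus Z_i$ are not asymptotically embeddable for their own length metric.
\end{thm}

The subgraphs are allowed to be disconnected, and nothing is required of pairs in different components.

\begin{proof}
\emph{Construction.} Take $W_k$ and $g_k$ from Lemma \ref{covers} with $q=2^{20}$, and put $D=q+9$. A path with $|H_s|$ vertices meets a bounded number of such paths. So the set of all these paths in $W_k$ splits into $c_s$ families of disjoint paths, with $c_s$ independent of $k$. List the families for $s=1,2,\dots$ in this order as $\mathcal P_1,\mathcal P_2,\dots$. Let $s(t)$ be the value of $s$ belonging to $\mathcal P_t$, and put $m_t=|H_{s(t)}|$ and $\delta_t=2^{-t}D^{-t-1}$.

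Go through the $t$ with $m_t\le\sqrt{g_k}$ in increasing order. Let $\mathcal C_t$ consist of the paths in $\mathcal P_t$ which are disjoint from all paths selected earlier. Select $\mathcal S_t\subset\mathcal C_t$ by Lemma \ref{sampling} with $\delta=\delta_t$. These paths cover a proportion at most $3\delta_t$ of the vertices, so all selected paths together cover less than $1/20$. On the vertex set of each $\gamma\in\mathcal S_t$ add the edges of a copy of $H_{s(t)}$, without doubling existing edges. Call the result $W_k^+$.

Let $k(i)$ take every value infinitely often, and let $X_i$ be a chain of $i$ copies of $W_{k(i)}^+$. Its degrees are at most $D$.

\emph{Condition $(2)$ holds.} Let $d_0\ge d$ be the metric of the chain without the added edges. By Lemma \ref{covers} and \eqref{chain} there are c.n.d.\ kernels with common control functions for $d_0$. Given $t_0\ge1$, remove for each $t>t_0$ the $t$-neighbourhood, for $d$, of the paths selected at stage $t$. The proportion removed is at most $\sum_{t>t_0}3\delta_tD^{t+1}=3\cdot2^{-t_0}$. A geodesic of length $r$ starting at a remaining vertex uses no added edge of a stage beyond $\max(t_0,r)$. Its endpoints therefore satisfy $r\le d_0\le r\,m_{\max(t_0,r)}$. So the same kernels have control functions for $d$ on the remaining vertices. By Theorem \ref{main}, $(1)$--$(4)$ hold.

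\emph{The induced subgraphs.} Suppose that the graphs induced on $X_i\setminus Z_i$ have $(\rho_1,\rho_2,R_i)$-kernels with $R_i\to\infty$. Fix $s$ for which Lemma \ref{expander} holds. Put $m=|H_s|$ and $\delta=\min\{\delta_t:s(t)=s\}$. Fix $n\ge1$, and $\lambda>0$ with $e^{-\lambda\rho_2(2n+2)}\ge\frac12$.

Let $k$ be large, $N=|W_k|$ and $g=g_k$. Choose a large $i$ with $k(i)=k$ and $R_i\ge N$. Some block of $X_i$ keeps a set $Y$ of at least $3N/4$ vertices. The block is attached at a single vertex, so distances in $Y$ are those of the subgraph of $W_k^+$ induced on $Y$. The kernel $K$ is c.n.d.\ on every component of $Y$. Define $\phi=\frac12e^{-\lambda K}$ on pairs in a common component of $Y$, and $\phi=0$ on all other pairs in $W_k$.

Then $\phi\in\mathcal K$. Indeed, on each component take a centred Gaussian process $\theta$ with $\E(\theta_x-\theta_y)^2=2\lambda K(x,y)$, and add an independent uniform phase for each component. If $f$ is $1_Y\cos\theta$ or $1_Y\sin\theta$ with equal probability, then $\E f(x)f(y)=\phi(x,y)$.

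\emph{Selected paths have small $F_n$.} Let $s(t)=s$ and $\gamma\in\mathcal S_t$. By the choice of $s$, some $v\in\gamma$ is not in $Y$. Let $\beta\in\Pi_n(\gamma,v)$ and let $e$ be an edge of $\beta$ at $v$. It belongs to no selected path. Suppose that $\beta_-$ and $\beta_+$ are joined in $Y$ by a path of length $L$. Replace each added edge on it by a segment of the corresponding selected path. This gives a walk in $W_k$ of length at most $L\sqrt g$ which avoids $e$. Together with $\beta$ it forms a closed walk using $e$ exactly once, and such a walk contains a cycle. Thus $L\ge L_k:=(g-2n-2)/\sqrt g$, and
\begin{equation}\label{small}
F_n(\phi,\gamma)\le e^{-\lambda\rho_1(L_k)}.
\end{equation}

\emph{Many candidate paths have large $F_n$.} Remove all selected paths from $Y$. At least $0.7N$ vertices remain, and they span at least $(q+1)N/5$ edges of $W_k$. Repeatedly delete vertices of degree less than $(q+1)/10$. At least $(q+1)N/10$ edges survive. We obtain a subgraph $Y_0$ of $W_k$ with at least $N/5$ vertices and minimum degree at least $(q+1)/10$.

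Every vertex of $Y_0$ starts a path in $Y_0$ with $m$ vertices, and these paths avoid all selected paths. So for some $t$ with $s(t)=s$, at least $N/(5c_s)$ paths of $\mathcal C_t$ lie in $Y_0$. Let $\gamma$ be one of them and $v\in\gamma$. Build $\beta\in\Pi_n(\gamma,v)$ one edge at a time, starting from $v$. At each step at least $(q+1)/10-3\ge(q+1)/16$ choices stay in $Y_0$. Hence a proportion at least $16^{-2n-2}$ of these paths lie in $Y_0$, and for them $\phi(\beta_-,\beta_+)\ge\frac14$. Therefore $F_n(\phi,\gamma)\ge2^{-8n-10}$.

Since $\phi\ge0$, Lemma \ref{sampling} and \eqref{small} now give, after division by $N$,
\[
\frac{\delta}{5c_s}\,2^{-8n-10}\le e^{-\lambda\rho_1(L_k)}+8m2^{-9n}.
\]
Let $k\to\infty$, so that $L_k\to\infty$. We get $2^n\le40\cdot2^{10}mc_s/\delta$. The right side does not depend on $n$, which is a contradiction.
\end{proof}

\subsection{Topological a-T-menability and fibred embeddings}

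A flat connection on a simply connected complex is trivial. We therefore fill in an expander, slowly enough to keep it asymptotically embeddable.

\begin{thm}\label{notfibred}
There is an asymptotically embeddable graph sequence of degree at most $9$ whose space of graphs has no fibred coarse embedding into a Hilbert space. In particular, topological a-T-menability of $\partial G(X)$ does not imply fibred coarse embeddability of $X$.
\end{thm}

\begin{proof}
\emph{Construction.} Let $V$ be the vertex set of $H_i$ and let $T$ be a spanning tree. Treat the edges $uv$ outside $T$ one after another. Let $v=v_0,v_1,\dots,v_l=u$ be the path in $T$, and let $B$ be the current graph without the edge $uv$. Pass through the graphs $B\cup\{uv_j\}$ for $j=0,\dots,l-1$. The last of these is $B$.

This gives graphs $G_0=H_i,G_1,\dots,G_M=T$ on $V$. Each is a connected subgraph of $H_i$ with at most one extra edge. Adjacent vertices of $G_t$ are at distance at most $2$ in $G_{t\pm1}$. Let $X_i$ have vertex set $V\times\{0,\dots,M\}$, the edges of $G_t$ on level $t$, and vertical edges from $(v,t)$ to $(v,t+1)$. Its degrees are at most $9$.

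\emph{Asymptotic embeddability.} Suppose that $H_i$ has girth greater than $24R+5$. We claim that the metric of $G_t$ is c.n.d.\ on every set $F$ of $G_t$-diameter at most $R$. The subgraph induced on the ball of radius $2R$ about a point $x\in F$ contains all geodesics between points of $F$. Remove the extra edge from it. Every vertex is still within $2R$ of $x$ or of an endpoint of that edge. So the components have diameter at most $12R+2$, and by the girth assumption they are trees. The ball thus contains at most one cycle. Such a graph embeds isometrically in $\ell^1$, since cycles, trees and their one-point unions do. The $\ell^1$-metric is c.n.d., which proves the claim.

In the subgraph formed by the levels $a,\dots,b$, where $0\le a\le b\le M$ and $b-a\le w$, we have
\[
2^{-w}d_{G_a}(u,v)\le d\bigl((u,t),(v,t')\bigr)\le d_{G_a}(u,v)+2w.
\]
The kernels $d_{G_a}(u,v)$ therefore verify the hypothesis of Lemma \ref{slabs} for the level function.

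\emph{No fibred embedding.} Suppose that $g$ is a connection as in Lemma \ref{connection}, and let $R_i\ge5$. An edge on level $t<M$ lies on a closed walk of length at most $5$ whose other edges are vertical or on level $t+1$. So any closed walk can be pushed upwards, without changing its product, until all its horizontal edges are on level $M$. It then lies in the union of $G_M$ and the vertical edges, which is a tree. Hence $g(\gamma)$ is the identity for every closed walk $\gamma$.

Put $f(x)=g(\gamma)0$ for any walk $\gamma$ from a base point to $x$. Then
\[
\rho_1(d(x,y))\le\|f(x)-f(y)\|\le\rho_2(d(x,y))\qquad\text{if }d(x,y)\le R_i.
\]
By the spectral gap of $H_i$, the variance of $f$ on level $0$ is bounded by a constant $C$ independent of $i$.

Given $r$, choose $n$ with $5^n\ge2\cdot9^{r+1}$. Let $i$ be so large that $R_i\ge n$ and $H_i$ has girth greater than $2n$. Let $x,y$ be the endpoints of a uniformly random path of length $n$ on level $0$. Both are uniformly distributed, so $\E\|f(x)-f(y)\|^2\le4C$. Given $x$, the point $y$ is uniform on at least $5^n$ vertices, and at most $9^{r+1}$ of them are within distance $r$ of $x$ in $X_i$. So $r<d(x,y)\le R_i$ with probability at least $\frac12$. Hence $\rho_1(r)^2\le8C$ for all $r$, a contradiction.
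\end{proof}

\section{Applications to sofic approximations}

Let $\Gamma$ be an infinite group with a finite symmetric generating set $\Sigma$ not containing the identity. A \emph{sofic approximation} is a graph sequence with edge labels $\lambda(u,v)=\lambda(v,u)^{-1}\in\Sigma$ such that, for every $R$, the vertices whose labelled $R$-ball is that of the Cayley graph have density one. A subdivision with $|X_i'|/|X_i|\to1$ is again a sofic approximation, whatever labels the new edges receive.

\begin{thm}\label{sofic}
For a sofic approximation $\{X_i\}$ of $\Gamma$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\Gamma$ is a-T-menable;
\item there are subdivisions $X_i'$ with $|X_i'|/|X_i|\to1$ whose space of graphs has a fibred coarse embedding into a Hilbert space;
\item there are subdivisions $X_i'$ with $|X_i'|/|X_i|\to1$ which form an asymptotically embeddable sequence.
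\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $\alpha$ be a proper affine isometric action of $\Gamma$ on a Hilbert space $\cH$. Let $m_i\to\infty$ so slowly that the set $Z_i$ of vertices whose labelled $m_i$-ball is not that of the Cayley graph satisfies $m_iD^{m_i}|Z_i|=o(|X_i|)$. Put $h=(m_i-d(\cdot,Z_i))_+$ and $X_i'=X_i^h$. By \eqref{count}, $|X_i'|/|X_i|\to1$. Let $\lambda(u,u)$ be the identity, and define a connection on $X_i'$, acting on $\cH\oplus\ell^2(X)$, by
\[
g(x,y)(\xi,\zeta)=\bigl(\alpha(\lambda(px,py))\xi,\ \zeta+\Phi(y)-\Phi(x)\bigr).
\]
We verify Lemma \ref{connection} with $R_i=\lfloor m_i/4\rfloor$. Let $\gamma$ be a walk from $x$ to $y$ of length $\ell\le R_i$.

Suppose that $\gamma$ is closed. The second components telescope. If $px\notin Z_i$, the projection of $\gamma$ is a closed walk in a Cayley ball, so its labels multiply to the identity. If $px\in Z_i$, all edges at $px$ have length at least $m_i$. Then $\gamma$ stays in the tree formed by these edges, and again $g(\gamma)$ is the identity.

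Suppose that $\gamma$ is a geodesic. Each $g(x,y)$ moves the origin a uniformly bounded distance, which gives a linear upper control function. If $h(x)\ge\sqrt\ell/2$, Lemma \ref{Phi} gives $\|g(\gamma)0\|\ge\frac14(\sqrt\ell/2-1)$. Otherwise $h(x)<m_i$, so $px\notin Z_i$. The product $a\in\Gamma$ of the labels then has word length $d(px,py)$, which is at least $\sqrt\ell/2-1$ by \eqref{compare}. Since $\|g(\gamma)0\|\ge\|\alpha(a)0\|$ and $\alpha$ is proper, the two cases give a lower control function.

$(ii)\Rightarrow(iii)$ is part of Lemma \ref{connection}.

$(iii)\Rightarrow(i)$. This is \cite[Theorem 1.1]{AFS}; here is a direct argument. For $a\in\Gamma$, the vertices $x\in X_i'$ whose labelled $|a|$-ball is that of the Cayley graph have density one. Let $\psi(a)$ be the limit, along a fixed ultrafilter, of the average of $K_i(x,xa)$ over these vertices. Then $\rho_1(|a|)\le\psi(a)\le\rho_2(|a|)$. The maps $x\mapsto xa$ are injective and obey the group law on sets of density one. Averaging the inequalities for the tuples $(xa_1,\dots,xa_n)$ therefore shows that $\psi(a^{-1}b)$ is c.n.d.
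\end{proof}

A bounded geometry space with a fibred coarse embedding into a Hilbert space satisfies the maximal coarse Baum--Connes conjecture \cite{CWY}. So every sofic approximation of an a-T-menable group satisfies that conjecture after a negligible subdivision.

The last question of \cite{AB} asks for the length metric in the sofic case. Theorem \ref{sofic} provides it by inserting vertices. The example of Theorem \ref{removal} is not a sofic approximation, and we do not know whether removal suffices in this case.

\begin{qu}
Does every sofic approximation of an a-T-menable group have a subset of density one whose induced subgraphs, possibly disconnected, are asymptotically embeddable for their own length metric?
\end{qu}

\end{document}
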